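\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\equpt}{\mathcal{E}_q}
\newcommand{\sensi}{\mathcal{S}}
\newcommand{\nono}{\mathcal{N}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\title{Topological Dynamics of Reversible 2D Cellular Automata Is Highly Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  From dimension 2 on, a cellular automaton (CA) may be sensitive, have
  equicontinuous points, or do neither. The complexity of the first class is
  known, and this paper determines that of the other two: they are
  $\Sigma^1_1$-complete and $\Pi^1_1$-complete respectively. In particular they
  are not definable in first-order arithmetic. This answers a question of
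  Favereau and Salo and refutes a conjecture of Sablik and Theyssier. Both
  results already hold for reversible CA of radius 2. The same construction
  gives a reversible CA which is not sensitive and has no equicontinuous point,
  and a reversible CA which has equicontinuous points but no hyperarithmetical
  one.
\end{abstract}

\section{Introduction}

A cellular automaton updates all the cells of a lattice at once, each cell
applying the same finite rule to its neighbors. The resulting map is continuous
on the compact space of configurations, so one can ask how its orbits react to
small perturbations, and how hard it is to read the answer from the rule.

In dimension 1, K\r{u}rka~\cite{kurka} proved that a CA has equicontinuous
points exactly when it is not sensitive. Sablik and Theyssier~\cite{st08} showed
that this fails in dimension 2, where there are three nonempty classes:
\begin{itemize}
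\item $\equpt$, the CA which have an equicontinuous point,
\item $\sensi$, the sensitive CA,
\item $\nono$, all the remaining ones.
\end{itemize}
Their main theorem, which extends the 1D undecidability result of~\cite{dfv},
says that none of these classes is r.e.\ or co-r.e.\ and that they are pairwise
recursively inseparable. They also conjectured that all three are arithmetical.

The class $\sensi$ is now well understood. It was proved $\Sigma^0_3$-hard in
dimension 3 in~\cite{st11}. Favereau and Salo~\cite{fs} then proved it
$\Pi^0_2$-complete in dimension 1 and $\Sigma^0_3$-complete in every higher
dimension. They left open the complexity of $\equpt$ in dimension $d\geq 2$,
suggesting that it might be analytical, and they asked about sensitivity of
reversible CA, which is undecidable by a theorem of Lukkarila~\cite{lukkarila}.

Our main result (theorem~\ref{theo:main} of section~\ref{sec:classif}) is that
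$\equpt$ is $\Sigma^1_1$-complete and $\nono$ is $\Pi^1_1$-complete in every
dimension $d\geq 2$. Thus the quantifier over configurations in the definition
of $\equpt$ cannot be traded for any number of quantifiers over finite patterns,
whereas $\equpt$ is $\Sigma^0_2$ in dimension 1.

Moreover, we obtain this with \emph{reversible} CA. The examples in $\nono$
of~\cite{st08,st11}, like those on free groups of~\cite{at}, work by erasing
ill-formed obstacles, and to our knowledge no reversible member of $\nono$ was
known. The construction of section~\ref{sec:construction} erases nothing: a
defect starts a periodic alarm, which makes permeable every obstacle containing
it. We deduce that the whole theorem of~\cite{st08} holds for reversible CA, in
a stronger form, and so do the results of that paper on sensitivity constants
and non-recursive equicontinuous points (propositions~\ref{prop:constant}
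and~\ref{prop:hyp}).

Several ingredients come from earlier work. Nested obstacles carrying a tiling
appear in~\cite{st08}. Adding bits modulo 2 along paths drawn by a static layer
is an idea of Kari~\cite{kari}. Our alarm is the three-state odometer of
Kamilya, Kari and Paturi~\cite{kkp}, and the source of $\Sigma^1_1$-hardness is
Harel's recurring domino problem~\cite{harel85,harel86}.

\section{Definitions}

Let $\A$ be a finite set and $Q_n=\{z\in\Z^d:\|z\|_\infty\leq n\}$. The distance
between two distinct \emph{configurations} $x,y\in\A^{\Z^d}$ is $2^{-n}$, where
$n$ is the least integer such that they differ on $Q_n$. A \emph{CA of radius
$r$} is a map $F:\A^{\Z^d}\to\A^{\Z^d}$ such that $F(x)_z$ is given by a fixed
function of the pattern seen in $x$ on $z+Q_r$. It is \emph{reversible} if it is
bijective, and then its inverse is a CA~\cite{hedlund}.

A configuration $x$ is an \emph{equicontinuous point} if, for each
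$\varepsilon>0$, the orbits of all points close enough to $x$ stay within
$\varepsilon$ of the orbit of $x$. The CA is \emph{sensitive}, with
\emph{constant} $\varepsilon>0$, if every $x$ has arbitrarily close points whose
orbits are at some time more than $\varepsilon$ away from that of $x$. Say that
a cell $z$ is \emph{stable at $x$} if there is $m$ such that
$F^t(y)_z=F^t(x)_z$ for all $t\geq0$ and all $y$ equal to $x$ on $Q_m$. The
definitions then read as follows.

$\bullet$ $x$ is an equicontinuous point iff every cell is stable at $x$.

$\bullet$ $F$ is not sensitive iff for every $n$ there is a configuration at
which all cells of $Q_n$ are stable.

\smallskip
We identify a CA with a code of its local rule and refer to~\cite{rogers} for
recursion theory. A set of integers is $\Sigma^1_1$ if it has the form
$\{i:\exists x\in2^\N\ R(i,x)\}$ with $R$ arithmetical, $\Pi^1_1$ if its
complement is $\Sigma^1_1$, and \emph{hyperarithmetical} if it is both.
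Completeness refers to many-one reductions. A set $X$ \emph{reduces to a pair}
$(Y,Z)$ of disjoint sets if some recursive function maps $X$ into $Y$ and
$\N\setminus X$ into $Z$.

A \emph{tile set} is a tuple $\tau=(T,H,V,S,M)$, where $T$ is a nonempty finite
set, $H,V\subseteq T^2$ are the allowed horizontal and vertical dominoes,
$S\subseteq T$ is the set of \emph{seeds} and $M\subseteq T$ is the set of
\emph{marked} tiles. A \emph{tiling} of a set $E\subseteq\N^2$ containing the
origin is a map $E\to T$ with a seed at the origin, whose horizontal dominoes
(read from left to right) are in $H$ and whose vertical dominoes (read upwards)
are in $V$. Let $D_k=\{z\in\Z^2:\|z\|_1\leq k\}$.

$\bullet$ $\tau$ is \emph{recurrent} if some tiling of $\N^2$ has infinitely
many marked tiles on the row $\N\times\{0\}$.

$\bullet$ $k$ is a \emph{marked size} of $\tau$ if some tiling of $D_k\cap\N^2$
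has a marked tile at $(k,0)$. We call $\tau$ \emph{bounded} if it has finitely
many marked sizes, and \emph{unbounded} otherwise.

\smallskip
Clearly, a recurrent tile set is unbounded.

\section{Reversible CA Outside K\r{u}rka's Dichotomy}
\label{sec:construction}

In this section we associate with each tile set $\tau$ a reversible 2D CA
$F_\tau$ whose class can be read from the tilings of $\tau$. It has three
components:
\begin{itemize}
\item a \emph{static component}, which draws a flow from left to right and
  places gates on it;
\item an \emph{alarm component}, through which a defect of the static component
  periodically opens all the gates downstream;
\item a \emph{signal component}, which carries information upstream, except
  through closed gates.
\end{itemize}

The static component takes its values in
\[C=\bigl(\{-,+\}\times\{-,0,+\}\times T\bigr)\cup\{\bot\}.\]
A symbol other than $\bot$ consists of two \emph{signs} $(\xi,\eta)$ and a tile.
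Each symbol has a \emph{slope}, which is $0$ for $\bot$ and is otherwise given
by the table on the left of figure~\ref{fig:flow}.

\begin{figure}
  \[
  \begin{array}{c|c|c}
     &\ \xi=-\ &\ \xi=+\ \\ \hline
    \eta=+\ & +1 & -1\\
    \eta=0\ & +1 & 0\\
    \eta=-\ & -1 & +1
  \end{array}
  \hspace{2cm}
  \begin{matrix}
    \nearrow&\nearrow&\nearrow&\searrow&\searrow&\searrow&\searrow\\
    \nearrow&\nearrow&\nearrow&\searrow&\searrow&\searrow&\searrow\\
    \nearrow&\nearrow&\nearrow&\rightarrow&\rightarrow&\rightarrow&\rightarrow\\
    \searrow&\searrow&\searrow&\nearrow&\nearrow&\nearrow&\nearrow\\
    \searrow&\searrow&\searrow&\nearrow&\nearrow&\nearrow&\nearrow
  \end{matrix}
  \]
  \caption{The slopes, and the flow given by the standard signs around the origin.}
  \label{fig:flow}
\end{figure}

Fix $c\in C^{\Z^2}$. For a cell $z$ of slope $s$, we put $\nxt(z)=z+(1,s)$ and
call $z$ a \emph{child} of $\nxt(z)$. The \emph{path} of $z$ is the sequence
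$z,\nxt(z),\nxt^2(z),\ldots$ It moves one column to the right at each step, so
it leaves every finite set. The \emph{basin} of $z$ is the set of cells whose
path contains $z$. A cell is \emph{straight} if its slope is $0$. It is a
\emph{gate} if it has signs $(+,0)$ and a marked tile, so gates are straight.

The \emph{standard} signs of the cell $(i,j)$ are as follows: $\xi=-$ if $i<0$,
$\xi=+$ if $i\geq0$, and $\eta$ is the sign of $j$. With standard signs, $\nxt$
preserves $\|\cdot\|_1$ except on $\N\times\{0\}$, where it adds $1$ to it, and
the path of a cell of norm $k$ passes through $(k,0)$. The basin of $(k,0)$ is
then $D_k$ for each $k\geq0$.

Call a cell \emph{tiled} if its signs are $(+,0)$ or $(+,+)$. A cell $z$ is
\emph{sound} if the three following local conditions hold.
\begin{description}
\item[(S1)] There is no $\bot$ in $z+Q_1$.
\item[(S2)] In $z+Q_1$, horizontally adjacent cells have the same $\eta$, and
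  their $\xi$'s read from left to right are not $(+,-)$. Vertically adjacent
  cells have the same $\xi$, and their $\eta$'s read upwards are $(-,-)$,
  $(-,0)$, $(0,+)$ or $(+,+)$.
\item[(S3)] If $z$ is tiled, then its tile satisfies $H$ with its left neighbor
  when that neighbor is tiled, satisfies $V$ with its lower neighbor when that
  neighbor is tiled, and is a seed when neither of them is tiled.
\end{description}
A gate is \emph{certified} if its basin is finite and contains only sound cells.
A cell is \emph{protected} if it lies in the basin of a certified gate.

The following lemma, proved in the appendix, says that certified gates sit at
the tips of correctly tiled diamonds.

\begin{lemma}
  \label{lem:diamond}
  Let $g$ be a certified gate of $c$. There are a marked size $k$ and a
  translation of $c$ after which $g=(k,0)$, the basin of $g$ is $D_k$, and the
  signs are standard on $D_k+Q_1$.

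  Conversely, if $c$ has standard signs everywhere and its tiles form a tiling
  of $D_k\cap\N^2$ with a marked tile at $(k,0)$, then $(k,0)$ is a certified
  gate with basin $D_k$.
\end{lemma}

Alarms coming from different branches of a basin could cancel if they were
merged. We therefore make them follow a single wire, which is a depth-first tour
of the basin. Order the children of a cell by their slopes, in the order
$0,-1,+1$. Give each cell $z$ two \emph{ports} $\pin(z)$ and $\pout(z)$. A port
is a \emph{source}, or is a \emph{root}, or has one \emph{predecessor}:
\begin{itemize}
\item $\pout(z)$ is a source if $z$ is not sound. Otherwise its predecessor is
  $\pout(w)$, where $w$ is the last child of $z$, or $\pin(z)$ if $z$ has no
  child;
\item $\pin(z)$ is a root if $z$ is straight. Otherwise its predecessor is
  $\pout(w)$, where $w$ is the child of $\nxt(z)$ just before $z$, or
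  $\pin(\nxt(z))$ if $z$ is the first child of $\nxt(z)$.
\end{itemize}
The \emph{chain} of a port is obtained by starting from it and taking
predecessors for as long as possible.

Each port $p$ holds two alarm registers $\alpha_p,\beta_p\in\{0,1,2\}$, and each
cell $z$ holds two signal bits $u_z,v_z$. The state set of $F_\tau$ is thus
$C\times\{0,1,2\}^4\times\{0,1\}^2$. Let $\pi_0$ be the identity of $\{0,1,2\}$,
and let $\pi_1$ and $\pi_2$ be the transpositions $(0\ 1)$ and $(0\ 2)$. One
iteration of $F_\tau$ leaves the static component unchanged and performs the
following steps in order, each of them simultaneously everywhere.
\begin{description}
\item[(R1)] $\alpha_p\leftarrow\alpha_p+1\bmod3$ if $p$ is a source, and
  $\alpha_p\leftarrow\pi_{\beta_q}(\alpha_p)$ if $p$ has predecessor $q$.
  Nothing is done if $p$ is a root.
\item[(R2)] $\beta_p\leftarrow\pi_{\alpha_p}(\beta_p)$.
\item[(R3)] $u_z\leftarrow u_z+\gamma_z\,v_{\nxt(z)}\bmod2$, where $\gamma_z=0$
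  if $z$ is a gate and $\beta_{\pout(z)}\neq1$, and $\gamma_z=1$ in all other
  cases.
\item[(R4)] $v_z\leftarrow v_z+u_z\bmod2$.
\end{description}
Each step applies to some registers permutations which are determined by data
that this step does not modify. So each step is invertible, and $F_\tau$ is
reversible (this is the usual second-order technique, see~\cite{tm}). The new
state of $z$ depends only on the old states in $z+Q_2$, so $F_\tau$ has radius
$2$. Its rule is computable from $\tau$.

We first check that a certified gate shields its basin. Write $\bar c$ for the
configuration with static component $c$ whose registers and bits are all $0$.

\begin{proposition}
  \label{prop:shield}
  Every cell protected in $c$ is stable at $\bar c$.
\end{proposition}
\begin{proof}
  Let $B$ be the basin of a certified gate $g$, and let $y$ be equal to $\bar c$
  on the finite set $B+Q_1$. In $y$, the cells of $B$ are sound and have the
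  same children as in $c$, so $B$ is still the basin of $g$. No port of $B$ is a
  source. Since $\pin(g)$ is a root, every predecessor of a port of $B$ is a
  port of $B$. As $\pi_0$ is the identity, the alarm registers of $B$ remain $0$
  forever, and hence $\gamma_g=0$ at all times. Every other cell $w$ of $B$ has
  $\nxt(w)\in B$, so the signal bits of $B$ remain $0$ too. Thus $F_\tau^t(y)$
  is equal to $\bar c$ on $B$, for all $t$ and all such $y$.\qed
\end{proof}

The converse must hold whatever the initial contents of the registers, and needs
two lemmas. The first one shows that the tour misses no defect.

\begin{lemma}
  \label{lem:tour}
  Suppose that $c$ is equal to $\bot$ outside a finite set. If the basin of $z$
  contains an unsound cell, then the chain of $\pout(z)$ ends at a source.
\end{lemma}
\begin{proof}
  Call a cell \emph{clean} if its basin contains only sound cells. We prove two
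  statements by induction on the abscissa of $z$:
  \begin{itemize}
  \item[(a)] if $z$ is not clean, the chain of $\pout(z)$ ends at a source;
  \item[(b)] if $z$ is clean and not straight, the chain of $\pout(z)$ contains
    $\pin(z)$.
  \end{itemize}
  Both are trivial when $z$ is unsound, which covers all cells far enough to the
  left. Let $z$ be sound, with children $w_1,\ldots,w_r$ in order. If $r=0$,
  then $z$ is clean and (b) holds by definition. Otherwise the chain of
  $\pout(z)$ goes first to $\pout(w_r)$. Whenever it reaches $\pout(w_i)$ with
  $w_i$ clean and not straight, it goes on to $\pin(w_i)$ by (b), and then to
  $\pout(w_{i-1})$, or to $\pin(z)$ if $i=1$. Note that only $w_1$ can be
  straight.

  If $z$ is not clean, let $w_i$ be its last child which is not clean. The later
  children are clean and not straight, so the chain reaches $\pout(w_i)$, and
  (a) for $w_i$ gives (a) for $z$.

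  If $z$ is clean and not straight, all its children are clean. None of them is
  straight: a straight child would be the left neighbor of $z$ and would have
  signs $(+,0)$ by (S1), which would force the signs $(+,0)$ at $z$ by (S2). So
  the chain reaches $\pin(z)$.\qed
\end{proof}

Opening gates from time to time is not enough to let a signal through, because
two successive openings may undo each other. The second lemma gives the exact
number of openings. Let $P\geq3$ be a power of $3$. A sequence $(a_t)_{t\geq0}$
is a \emph{pulse of period $P$} if $a_{t+P}=a_t$ for all $t\geq0$ and if, for
some $s$, the word $a_s\cdots a_{s+P-1}$ can be written $AB$, where
$A\in\{0,1\}^*$ contains $P/3$ letters $1$ and $B\in\{0,2\}^*$ contains $P/3$
letters $2$. The lemma is essentially the induction step in the analysis of the
odometer in~\cite{kkp}. A proof is included in the appendix.

\begin{lemma}
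  \label{lem:pulse}
  If $(a_t)$ is a pulse of period $P$ and $b_{t+1}=\pi_{a_t}(b_t)$ for all
  $t\geq0$, then $(b_t)$ is a pulse of period $3P$, whatever the value of $b_0$.
\end{lemma}

The successive values of $\alpha_p$ at a source $p$ form a pulse of period $3$
(take $A=01$ and $B=2$), and a time shift of a pulse is a pulse. Applying
lemma~\ref{lem:pulse} alternately to (R2) and (R1), we see that \emph{in any
orbit, $\beta_p$ is a pulse as soon as the chain of $p$ ends at a source}. We
can now prove the key property of $F_\tau$.

\begin{proposition}
  \label{prop:leak}
  Let $x$ be any configuration and let $c$ be its static component. Every cell
  stable at $x$ is protected in $c$.
\end{proposition}
\begin{proof}
  Let $z$ be a cell which is not protected in $c$, and let $m$ be any integer
  with $z\in Q_m$. We build two configurations equal to $x$ on $Q_m$ whose
  orbits differ at $z$. Let $y$ be equal to $x$ on $Q_m$, with the symbol $\bot$
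  and null registers and bits elsewhere. Let $c'$ be its static component. Let
  $z=z_0,z_1,\ldots,z_L$ be the path of $z$ up to its first cell outside $Q_m$.
  This part of the path is the same in $c$ and in $c'$.

  Let $g$ be a gate among $z_0,\ldots,z_{L-1}$. We claim that its basin in $c'$
  contains an unsound cell. Otherwise, by (S1), every cell $w$ of this basin
  satisfies $w+Q_1\subseteq Q_m$, so $w$ is sound in $c$ and has the same
  children in $c$ as in $c'$. Then $g$ has the same finite basin in $c$, is
  certified in $c$, and protects $z$, a contradiction. By lemmas~\ref{lem:tour}
  and~\ref{lem:pulse}, $\beta_{\pout(g)}$ is therefore a pulse in the orbit of
  $y$.

  Let $P$ be a power of $3$ which is a multiple of the periods of all these
  pulses. Let $\gamma_i(t)$ be the coefficient used at $z_i$ by (R3) between
  times $t$ and $t+1$. For $i<L$ the sequence $\gamma_i$ is $P$-periodic, and
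  its sum over $P$ consecutive times is $P/3$ if $z_i$ is a gate and $P$
  otherwise. In both cases
  \begin{equation}
    \label{eq:odd}
    \sum_{t=0}^{P-1}\gamma_i(t)\equiv1\pmod2.
  \end{equation}

  Let $y'$ be obtained from $y$ by flipping the bit $v_{z_L}$. Since (R1) and
  (R2) do not read the signal bits, both orbits use the same coefficients, and
  the difference modulo $2$ of their signal components evolves by (R3) and (R4).
  The bits of a cell are influenced only by the bits on its path. So the
  difference is always null on the path of $\nxt(z_L)$, and consequently it is
  always $0$ in $u_{z_L}$ and $1$ in $v_{z_L}$. Let
  $\omega(t)\in\mathbb{F}_2^{2L+1}$ list the differences at time $t$ in
  \[v_{z_0},\ u_{z_0},\ v_{z_1},\ u_{z_1},\ \ldots,\ u_{z_{L-1}},\ v_{z_L},\]
  with coordinates numbered from $0$ to $2L$. Denote by $e_j$ the basis vectors
  and by $E_{j,k}$ the matrix units. Then $\omega(0)=e_{2L}$ and
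  \[\omega(t+1)=\Bigl(I+\sum_{i<L}E_{2i,2i+1}\Bigr)
    \Bigl(I+\sum_{i<L}\gamma_i(t)E_{2i+1,2i+2}\Bigr)\,\omega(t).\]
  By periodicity, $\omega(nP)=\Lambda^ne_{2L}$ for all $n$, where $\Lambda$ is
  the product of these matrices over the first $P$ iterations.

  When upper unitriangular matrices are multiplied, their entries just above the
  diagonal add up. By~\eqref{eq:odd} and because $P$ is odd, $\Lambda-I$ is
  strictly upper triangular with all its entries just above the diagonal equal
  to $1$. Hence $(\Lambda-I)^{2L}e_{2L}=e_0$. The left-hand side is a linear
  combination of the vectors $\Lambda^ne_{2L}$ with $n\leq2L$, so one of them
  has coordinate $0$ equal to $1$. For that $n$, the configurations
  $F_\tau^{nP}(y)$ and $F_\tau^{nP}(y')$ differ at $z$. As $m$ can be taken
  arbitrarily large, $z$ is not stable at $x$.\qed
\end{proof}

These two propositions determine the class of $F_\tau$.

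\begin{proposition}
  \label{prop:class}
  $F_\tau$ is in $\equpt$ if $\tau$ is recurrent, in $\nono$ if $\tau$ is
  unbounded but not recurrent, and in $\sensi$ if $\tau$ is bounded.
\end{proposition}
\begin{proof}
  Suppose that $\tau$ is recurrent. Let $c$ have standard signs, a tiling
  witnessing recurrence on $\N^2$, and arbitrary tiles elsewhere. By
  lemma~\ref{lem:diamond}, $D_k$ is the basin of a certified gate for infinitely
  many $k$. So all cells are protected, and $\bar c$ is an equicontinuous point
  by proposition~\ref{prop:shield}.

  Conversely, let $c$ be the static component of an equicontinuous point. By
  proposition~\ref{prop:leak} all cells are protected, hence sound. Choose a
  certified gate and translate $c$ as in lemma~\ref{lem:diamond}. The signs are
  standard on $Q_1$, hence everywhere by (S2). By (S3) the tiles form a tiling
  of $\N^2$. For each $i\geq0$ the cell $(i,0)$ is protected, so there is a gate
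  $(k,0)$ with $k\geq i$. Thus $\tau$ is recurrent.

  If $k\geq2n$ is a marked size, then $Q_n\subseteq D_k$, so
  lemma~\ref{lem:diamond} and proposition~\ref{prop:shield} give a configuration
  at which all cells of $Q_n$ are stable. Therefore $F_\tau$ is not sensitive
  when $\tau$ is unbounded.

  Finally, suppose that all marked sizes are at most $K$, and let $n=2K+1$.
  Assume that all cells of $Q_n$ are stable at some configuration. The cell
  $\nxt^n(0,0)$ lies in $Q_n$, so it is in the basin of a certified gate by
  proposition~\ref{prop:leak}. This basin also contains $(0,0)$, so it has two
  cells whose abscissas differ by $2K+1$. This is impossible, since it is a
  translate of $D_k$ with $k\leq K$. Thus $F_\tau$ is sensitive.\qed
\end{proof}

Let $\kappa$ be the tile set with tiles $\mathtt a,\mathtt b,\mathtt c$,
horizontal dominoes $\mathtt{aa},\mathtt{ab},\mathtt{bc},\mathtt{cc}$, vertical
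dominoes $\mathtt{aa},\mathtt{bb},\mathtt{cc}$, seeds $\mathtt a$ and
$\mathtt b$, and only marked tile $\mathtt b$. Every integer is a marked size of
$\kappa$, but a row contains at most one $\mathtt b$. This gives the example
announced in the introduction.

\begin{corollary}
  The reversible CA $F_\kappa$ is not sensitive and has no equicontinuous point.
\end{corollary}

\section{High Undecidability of Topological Classification}
\label{sec:classif}

We use the following theorem of Harel~\cite{harel85,harel86}: given a finite set
of tiles with horizontal and vertical constraints and a distinguished tile
$t_0$, the problem of whether $\N^2$ can be tiled with $t_0$ occurring
infinitely often in the first row is $\Sigma^1_1$-complete. In our terms, taking
$S=T$ and $M=\{t_0\}$, recurrence of tile sets is $\Sigma^1_1$-hard. We also use
that $\{i:W_i\text{ is infinite}\}$ is $\Pi^0_2$-complete~\cite{rogers}, where
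$W_i$ is the $i$-th r.e.\ set.

\begin{theorem}
  \label{theo:main}
  In every dimension $d\geq2$:
  \begin{enumerate}
  \item $\equpt$ is $\Sigma^1_1$-complete and $\nono$ is $\Pi^1_1$-complete.
    Every $\Sigma^1_1$ set reduces to $(\equpt,\nono)$, so no hyperarithmetical
    set separates these two classes.
  \item Every $\Pi^0_2$ set reduces to $(\equpt,\sensi)$ and to
    $(\nono,\sensi)$. So $\sensi$ is neither r.e.\ nor co-r.e., and no
    $\Delta^0_2$ set separates it from either of the other classes.
  \end{enumerate}
  All of this remains true when the three classes are restricted to reversible
  CA of radius $2$.
\end{theorem}

In the second item, only the reversible case is claimed as a contribution. The
proof consists of upper bounds and of three reductions. We begin with the upper
bounds, which are routine (see~\cite{fs} for $\sensi$).

\begin{proposition}
  \label{prop:upper}
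  In any dimension, $\equpt$ is $\Sigma^1_1$ and $\nono$ is $\Pi^1_1$. So are
  their restrictions to reversible CA of radius $2$.
\end{proposition}
\begin{proof}
  For a pattern $p$ on $Q_m$, let $R(F,p,n,t)$ say that the restriction of
  $F^t(y)$ to $Q_n$ is the same for all configurations $y$ extending $p$. This
  predicate is decidable. A configuration $x$ is an equicontinuous point iff
  $\forall n\,\exists m\,\forall t\ R(F,x_{Q_m},n,t)$. This is an arithmetical
  property of $F$ and $x$, so $\equpt$ is $\Sigma^1_1$. The CA is not sensitive
  iff $\forall n\,\exists p\,\forall t\ R(F,p,n,t)$. So $\sensi$ is
  $\Sigma^0_3$, and $\nono$, the complement of $\equpt\cup\sensi$, is $\Pi^1_1$.
  Finally, reversibility is r.e., since one can search for the rule of the
  inverse.\qed
\end{proof}

For the first reduction we add $\kappa$ to the instances of Harel's problem, so
that negative instances are sent to $\nono$ and never to $\sensi$.

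\begin{proposition}
  \label{prop:analytic}
  For every $\Sigma^1_1$ set $X$ there is a recursive function $\Phi_1$, with
  values in the reversible 2D CA of radius $2$, such that $\Phi_1(i)\in\equpt$
  if $i\in X$ and $\Phi_1(i)\in\nono$ otherwise.
\end{proposition}
\begin{proof}
  By Harel's theorem we can compute from $i$ a tile set $\sigma_i$ which is
  recurrent iff $i\in X$. Let $\sigma_i\sqcup\kappa$ be the disjoint union of
  $\sigma_i$ and $\kappa$, in which no domino mixes tiles of the two sets. It is
  unbounded because $\kappa$ is. A tiling of $\N^2$ uses tiles from only one of
  the two sets, and $\kappa$ is not recurrent, so the union is recurrent iff
  $i\in X$. By proposition~\ref{prop:class}, we can take
  $\Phi_1(i)=F_{\sigma_i\sqcup\kappa}$.\qed
\end{proof}

The two other reductions rest on the usual encoding of computations by tiles,
detailed in the appendix.

\begin{lemma}
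  \label{lem:machine}
  One can compute from $i$ a tile set $\tau_i$ which is recurrent if $W_i$ is
  infinite and bounded otherwise.
\end{lemma}

\begin{proposition}
  \label{prop:pitwo}
  There are recursive functions $\Phi_2$ and $\Phi_3$, with values in the
  reversible 2D CA of radius $2$, such that $\Phi_2(i)\in\equpt$ and
  $\Phi_3(i)\in\nono$ if $W_i$ is infinite, and both are in $\sensi$ otherwise.
\end{proposition}
\begin{proof}
  Let $\tau_i\times\kappa$ be the tile set whose tiles are pairs, a pair being a
  seed (resp.\ marked) when both its components are, and whose dominoes are
  checked componentwise. It has the same marked sizes as $\tau_i$, and it is not
  recurrent because $\kappa$ is not. By proposition~\ref{prop:class}, we can
  take $\Phi_2(i)=F_{\tau_i}$ and $\Phi_3(i)=F_{\tau_i\times\kappa}$.\qed
\end{proof}

\begin{proof}[of theorem~\ref{theo:main}]
  For $d=2$, the completeness and reduction statements are given by
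  propositions~\ref{prop:upper}, \ref{prop:analytic} and~\ref{prop:pitwo}. If
  $X$ reduces to $(Y,Z)$, then $X$ many-one reduces to every set which contains
  $Y$ and avoids $Z$. The inseparability statements follow, since some
  $\Sigma^1_1$ sets are not hyperarithmetical and some $\Pi^0_2$ sets are not
  $\Delta^0_2$. Also, $\sensi$ is $\Sigma^0_2$-hard, so it is neither r.e.\ nor
  co-r.e.

  For $d>2$, we let a 2D CA act independently on each plane $\Z^2\times\{w\}$,
  $w\in\Z^{d-2}$, as in~\cite{st11}. This preserves reversibility and the
  radius. A cell is stable at $x$ for the new CA iff it is stable, for the 2D
  CA, at the restriction of $x$ to its plane. By copying a 2D configuration on
  all planes, or by restricting a configuration to one plane, we see that the
  two CA are in the same class.\qed
\end{proof}

We end this section with two dynamical consequences. It is shown in~\cite{st08}
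that sensitivity constants of 2D CA have no recursive lower bound. For
reversible CA this is still true, even with the help of the halting problem.

\begin{proposition}
  \label{prop:constant}
  There is no function $b:\N\to\N$ recursive in the halting problem such that
  every sensitive reversible 2D CA with radius $2$ and $s$ states has
  $2^{-b(s)}$ as a sensitivity constant.
\end{proposition}
\begin{proof}
  Suppose that $b$ exists, and let $s_i$ be the number of states of
  $F_{\tau_i}$. If $\tau_i$ has a marked size $k\geq2b(s_i)$, then all cells of
  $Q_{b(s_i)}$ are stable at some configuration, so $2^{-b(s_i)}$ is not a
  sensitivity constant of $F_{\tau_i}$. This CA is then not sensitive, and $W_i$
  is infinite. Conversely, if $W_i$ is infinite, such a marked size exists.
  Being a marked size is decidable, so the halting oracle would decide whether
  $W_i$ is infinite, which is impossible.\qed
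\end{proof}

A 1D CA with equicontinuous points has spatially periodic ones~\cite{kurka},
while a 2D CA may have only non-recursive ones~\cite{st08}. In fact they can be
much more complicated.

\begin{proposition}
  \label{prop:hyp}
  Some reversible 2D CA has equicontinuous points, none of which is
  hyperarithmetical.
\end{proposition}
\begin{proof}
  By Kleene's theorem on restricted quantification~\cite[4D.3]{moschovakis}, if
  $R$ is a $\Pi^1_1$ relation, then the set of $i$ such that $R(i,x)$ holds for
  some hyperarithmetical $x$ is $\Pi^1_1$. Apply
  proposition~\ref{prop:analytic} to a $\Sigma^1_1$-complete set $X$, and let
  $R(i,x)$ be the arithmetical relation ``$x$ is an equicontinuous point of
  $\Phi_1(i)$''. If $\Phi_1(i)$ had a hyperarithmetical equicontinuous point for
  every $i\in X$, then $X$ would be $\Pi^1_1$, which it is not.\qed
\end{proof}

\section{Open problems}

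We have not determined the exact complexity of sensitivity for reversible CA,
asked for in~\cite{fs}. In dimension $d\geq2$ it is $\Sigma^0_2$-hard by
theorem~\ref{theo:main}, and it lies in $\Sigma^0_3$. The automata $F_\tau$
cannot close this gap, because boundedness of a tile set is a $\Sigma^0_2$
property.

K\r{u}rka's dichotomy holds on virtually cyclic groups and fails on non-abelian
free groups~\cite{at}. One can ask on which finitely generated groups it fails
for reversible CA, and on which ones $\equpt$ is $\Sigma^1_1$-complete. Our
construction uses the geometry of $\Z^2$ to keep paths from closing up and to
force finite basins by local rules, and both points would need a replacement.

\appendix

\section{Proof of lemma~\ref{lem:diamond}}

\begin{proof}
  Let $B$ be the basin of the certified gate $g$. If a cell of $B$ has signs
  $(+,0)$, then by (S1) and (S2) its left neighbor has signs $(+,0)$ or $(-,0)$.
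  In the first case this neighbor is a child, so it is in $B$ too. Since $B$ is
  finite, by moving left from $g$ we reach, after some number $k\geq0$ of steps,
  a cell of $B$ with signs $(+,0)$ whose left neighbor has signs $(-,0)$.
  Translate $c$ so that this cell is the origin. Then $g=(k,0)$, and
  $(j,0)\in B$ for $0\leq j\leq k$.

  We claim that if $D_j\subseteq B$, then the signs are standard on $D_j+Q_1$.
  Indeed, any two adjacent cells of $D_j+Q_1$ lie in a common square $z+Q_1$
  with $z\in D_j$, so they obey (S2). Each column of $D_j+Q_1$ is an interval
  meeting the horizontal axis, and $\xi$ is constant on it. Each row is an
  interval meeting the vertical axis, and $\eta$ is constant on it. Finally,
  (S2) and the signs at $(-1,0)$ and $(0,0)$ force the standard values of $\xi$
  on the horizontal axis and of $\eta$ on the vertical axis. This proves the
  claim.

  We have $D_0\subseteq B$. If $D_j\subseteq B$ and $j<k$, then the signs are
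  standard on $D_{j+1}\subseteq D_j+Q_1$. So the path of every cell of $D_{j+1}$
  passes through $(j+1,0)\in B$, and $D_{j+1}\subseteq B$. By induction
  $D_k\subseteq B$, and the signs are standard on $D_k+Q_1$. This last set
  contains all children of cells of $D_k$. Since $\nxt$ does not decrease
  $\|\cdot\|_1$ when signs are standard, these children are in $D_k$. Hence
  $B=D_k$.

  With standard signs, the tiled cells are those of $\N^2$, and the origin is
  the only one whose left and lower neighbors are both not tiled. So (S3) holds
  at all cells of $D_k$ exactly when the tiles form a tiling of $D_k\cap\N^2$.
  This shows that $k$ is a marked size. It also gives the converse part of the
  lemma, since standard signs satisfy (S1) and (S2) and make $D_k$ the basin of
  $(k,0)$.\qed
\end{proof}

\section{Proof of lemma~\ref{lem:pulse}}

\begin{proof}
  Write $a_s\cdots a_{s+P-1}=AB$ as in the definition of a pulse. Since $P/3$ is
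  odd, reading $A$ applies $\pi_1$ and reading $B$ applies $\pi_2$. So reading
  $AB$ applies the $3$-cycle $0\mapsto1\mapsto2\mapsto0$. Any other window of
  length $P$ is a cyclic rotation of $AB$, so it applies a conjugate
  permutation, which is again a $3$-cycle. Hence $b_{t+3P}=b_t$ for all
  $t\geq0$. Replacing $s$ by $s+P$ or $s+2P$ if necessary, we may assume that
  $b_s=0$.

  Cut $b_s\cdots b_{s+3P-1}$ into six blocks matching
  $a_s\cdots a_{s+3P-1}=ABABAB$. They are as follows.
  \[
  \begin{array}{l|c|c|c|c|c|c}
    \text{block} & 1&2&3&4&5&6\\ \hline
    \text{word read} & A&B&A&B&A&B\\
    \text{value of $b$ on entry}\ & 0&1&1&0&2&2\\
    \text{letters used} &\ \{0,1\}\ &\ \{1\}\ &\ \{0,1\}\ &\ \{0,2\}\ &\ \{2\}\ &\ \{0,2\}\
  \end{array}
  \]
  Blocks 1 and 3 read the same word from different values, so they differ at
  every position and together contain $|A|$ letters $1$. With block 2, the first
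  three blocks thus form a word over $\{0,1\}$ with $|A|+|B|=P$ letters $1$.
  Likewise blocks 4 and 6 together contain $|B|$ letters $2$, and the last three
  blocks form a word over $\{0,2\}$ with $P$ letters $2$.\qed
\end{proof}

\section{Proof of lemma~\ref{lem:machine}}

\begin{proof}
  From $i$ we build a deterministic Turing machine with a semi-infinite tape,
  which starts on the blank tape, runs forever and enumerates $W_i$ without
  repetition. After each new element it visits the first tape cell in a special
  state $q_*$ for one step, and it uses $q_*$ at no other time.

  Let $w_n(j)\in\Gamma$ be the content of the tape cell $j\geq0$ at time $n$,
  including the state if the head is there, and put $w_n(-1)=\#\notin\Gamma$.
  Let $\square$ be the blank symbol without head and let $h=w_0(0)$. We can
  compute a function $f:(\Gamma\cup\{\#\})\times\Gamma^2\to\Gamma$ such that
  \[w_{n+1}(j)=f\bigl(w_n(j-1),w_n(j),w_n(j+1)\bigr)\quad\text{for all }n,j\geq0.\]
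  The tiles of $\tau_i$ are the tuples
  $(l,m,r,e)\in(\Gamma\cup\{\#\})\times\Gamma^2\times\{0,1\}$ such that
  $r=\square$ whenever $e=1$. The only seed is $(\#,h,\square,1)$, and a tile is
  marked if $m$ carries the state $q_*$. A tile $(l',m',r',e')$ may be placed
  \begin{itemize}
  \item above $(l,m,r,e)$ if $l'=m$, $m'=r$ and $e'=e$;
  \item to the right of $(l,m,r,e)$ if $m'=f(l,m,r)$, $e'=0$, and $l'=\#$
    exactly when $l=\#$.
  \end{itemize}

  Put at $(n,j)$ the tile $\bigl(w_n(j-1),w_n(j),w_n(j+1),e\bigr)$, with $e=1$
  iff $n=0$. This is a tiling of $\N^2$, and it shows that $\tau_i$ is recurrent
  when $W_i$ is infinite.

  Now take any tiling of $D_k\cap\N^2$. We show by induction on $n$ that the
  component $m$ at $(n,j)$ is $w_n(j)$. The seed forces $l=\#$ on row $0$ and
  $e=1$ on column $0$, and the latter gives the case $n=0$. If $(n+1,j)$ is in
  $D_k\cap\N^2$, then so are $(n,j)$, $(n,j+1)$ and, when $j\geq1$, $(n,j-1)$.
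  By the induction hypothesis and the vertical constraints, the tile at $(n,j)$
  has $(l,m,r)=(w_n(j-1),w_n(j),w_n(j+1))$. The horizontal constraint then gives
  $m=w_{n+1}(j)$ at $(n+1,j)$. So every marked size is a time at which the
  machine is in state $q_*$, and $\tau_i$ is bounded when $W_i$ is finite.\qed
\end{proof}

\end{document}
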